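\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nn}{\mathsf n}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Analyticity of quantum geometry after a quench}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that an analytic local quench leaves exactly invariant the region of parameters in which a family of states is short-range correlated and analytic, together with its Quantum Geometric Tensor, uniformly in the system size. This holds at every time $t$ and in every dimension $d$. For large $t$ the rescaled tensor is bounded by $Ct^{d+2}\exp(Ct^{d+1}|\im z|)$ at complex couplings with $|\im z|<ct^{-d}$. All three exponents are optimal, the last one for $d\ge2$. The growth $t^{d+2}$ is already attained by a time-independent, translation-invariant Hamiltonian.
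\end{abstract}

\section{Introduction}

A family of pure states inherits from the Hilbert space a Hermitian tensor, the \emph{Quantum Geometric Tensor} (QGT), which measures how fast the states become distinguishable when a control parameter is varied~\cite{provost}. For the ground states of a local Hamiltonian on $N$ sites, singularities of the QGT divided by $N$ signal quantum phase transitions~\cite{zanardi}. Since this criterion refers only to the states, it also makes sense out of equilibrium.

Rattacaso, Vitale and Hamma~\cite{rvh,source} proposed to regard the analyticity domain of the rescaled QGT as the phase diagram of a quenched manifold, and argued that it is robust. They bound the contribution of the quench by $CNt^2e^{ct}$ at real couplings. Related estimates were later obtained for the quantum Fisher information~\cite{chu,shi}, and their light-cone argument replaces the exponential by the volume $t^d$. Such bounds exclude a divergence. They do not exclude a weaker singularity, so they leave the statement about analyticity open.

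The difficulty is that complex couplings make the dynamics non-unitary. On chains this is controlled by Araki's estimates~\cite{araki}, but in two dimensions the evolution can blow up at a finite imaginary time~\cite{bouch}. Cluster expansions converge for short times, and for local observables they can be continued in the time variable~\cite{wild}. In general dimension, transported interactions are known to decay exponentially in the size of their support for short times~\cite{szczepanek}. The dependence on the couplings has been approximated by polynomials, after a truncation of the system that depends on the accuracy~\cite{duan}. The result closest to what we need is the Lieb-Robinson bound with exponential-in-volume tails of McDonough, Yin, Lucas and Zhang~\cite{mylz}, which concerns real couplings.

In this paper we combine a bound of that type with complex interpolation. We prove that local dynamics is analytic in the couplings at all times, uniformly in the volume (Theorem~\ref{th:op}). It follows that a quench neither creates nor removes singular points of the phase diagram (Theorem~\ref{th:main}). For product states we also find a zero-free region of the fidelity at all times (Theorem~\ref{th:zero}). Two models then show that the powers of $t$ in these theorems cannot be improved (Theorems~\ref{th:domino} and~\ref{th:driven}).

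\section{Time evolved QGT and complex couplings}

In this section we express the evolved QGT through Heisenberg operators, and then continue these operators to complex couplings.

Let $\Lambda\subset\mathbb Z^d$ be a cube of $N$ finite-dimensional spins, with open or periodic boundary conditions and the maximum distance. The quench is generated by $H^q(s,\lambda)=\sum_xh_x(s,\lambda)$, where $\lambda$ is a finite list of real parameters. The term $h_x$ is Hermitian, piecewise continuous in the time $s$, and supported within distance $R\ge1$ of $x$. We assume that the quench is \emph{analytic}: around each $\lambda_0$ there is a complex ball $\mathbb B_r$ of radius $r$ on which $h_x(s,z)$ is holomorphic and $\|h_x(s,z)\|\le J$, with $r,J$ independent of $x,s,\Lambda$. The \emph{sudden} quenches of~\cite{source} are those that do not depend on $s$.

We write $U_s(z)$ for the propagator, $\tau^z_s(A)=U_s(z)^{-1}AU_s(z)$, and $T=1+t$. Throughout, $0\le s\le t$, and $A,B$ are supported on non-empty sets $X,Y$. The positive constants $C,c$ do not depend on $\Lambda,t,A,B$.

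To a smooth family of unit vectors $\psi(\lambda)$, with $Q=1-|\psi\rangle\langle\psi|$, we associate
\[
\omega(A)=\langle\psi|A|\psi\rangle,\qquad \eta_\mu(A)=\langle\psi|AQ|\partial_\mu\psi\rangle,\qquad q_{\mu\nu}=\langle\partial_\mu\psi|Q|\partial_\nu\psi\rangle .
\]
The last object is the QGT. We also set $\omega(A;B)=\omega(AB)-\omega(A)\omega(B)$ and $\bar\eta_\mu(A)=\overline{\eta_\mu(A^\dagger)}$. Let these symbols refer to the initial manifold $\mathcal M_0=\{\psi_0(\lambda)\}$, and let a superscript $t$ refer to $\mathcal M_t=\{U_t(\lambda)\psi_0(\lambda)\}$. Duhamel's formula gives $\partial_\mu U_t=-iU_tD_\mu$ with $D_\mu=\sum_x\int_0^t\tau_s(\partial_\mu h_x(s))\,ds$. Hence
\begin{equation}\label{evol}
\begin{gathered}
\omega^t(A)=\omega(\tau_tA),\qquad \eta^t_\mu(A)=\eta_\mu(\tau_tA)-i\,\omega(\tau_tA;D_\mu),\\
q^t_{\mu\nu}=q_{\mu\nu}+i\eta_\nu(D_\mu)-i\bar\eta_\mu(D_\nu)+\omega(D_\mu;D_\nu).
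\end{gathered}
\end{equation}

We use two standard facts. The first is the Lieb-Robinson bound~\cite{lr,nsy}. At real couplings, let $A^{[\rho]}$ be the evolution of $A$ for a time $s$ under the terms supported within distance $\rho$ of $X$. Then, for some velocity $v$,
\begin{equation}\label{LR}
\|\tau_s(A)-A^{[\rho]}\|\le C|X|\,\|A\|\,e^{vs-\rho}.
\end{equation}
The second is the two-constants theorem~\cite{ransford}. Let $f$ be holomorphic in $|\zeta|<\rho$, with $\|f\|\le M$ there and $\|f\|\le m\le M$ on the real diameter. Then
\begin{equation}\label{two}
\|f(iy)\|\le m^{1-\theta}M^{\theta},\qquad \theta=2|y|/\rho ,
\end{equation}
because the harmonic measure of the semicircle at $iy$ is $\frac4\pi\arctan(|y|/\rho)\le\theta$. With several parameters we apply (\ref{two}) on the complex line through $\lambda$ and $\lambda+iy$.

We now expand $\tau_s(A)$ on the scale of the light cone. Put $n=\lceil n_0T\rceil$ and $\ell=2Rn$, where $n_0=n_0(d,R,J)$ is large. Cut each axis into intervals of between $\ell$ and $2\ell$ sites, leaving it whole if it is shorter. This divides $\Lambda$ into \emph{boxes}. Two boxes are adjacent if they touch, possibly at a corner, and $\hat S$ denotes a set $S$ of boxes together with all those adjacent to it. Let $\mathcal X$ be the set of boxes that meet $X$, and let $k=|\mathcal X|\le|X|$. If $\tau_{s,S}$ is the dynamics generated by the $h_x$ with $x$ in a box of $S$, M\"obius inversion gives
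\begin{equation}\label{mobius}
\tau_s(A)=\sum_SA_S,\qquad A_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\tau_{s,S'}(A).
\end{equation}
A connected component of $S$ that misses $\hat{\mathcal X}$ has no effect on $\tau_{s,S'}(A)$, and then $A_S=0$. We therefore sum only over sets whose components all meet $\hat{\mathcal X}$. At most $(3^de)^m$ connected sets of $m$ boxes contain a given box, so
\begin{equation}\label{count}
\sum_S\delta^{|S|}\le2^{3^dk}\qquad\text{for }0\le\delta\le(2e3^d)^{-1}.
\end{equation}
The operator $A_S$ is supported in a set $X_S$ that has at most $|X|+(3\ell)^d|S|$ sites and lies within distance $5\ell|S|$ of $X$. For every $z\in\mathbb B_r$, estimating the propagators in norm gives
\begin{equation}\label{crude}
\|A_S(z)\|\le2^{|S|}e^{2tJ(2\ell)^d|S|}\|A\|\le e^{CT^{d+1}|S|}\|A\|.
\end{equation}
At real couplings these terms are exponentially small instead. This is a version of the bound of~\cite{mylz}, which we prove directly in the form we need.

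\begin{lemma}\label{lem:tail}
Let $\beta=5^{-d}/4$. For real $\lambda\in\mathbb B_r$ and $n_0\le n'\le n$,
\[
\|A_S(\lambda)\|\le e^{n'k/2}\,e^{-\beta n'|S|}\,\|A\|.
\]
\end{lemma}

\begin{proof}
Choose $m\ge\max(0,5^{-d}|S|-k)$ boxes $b_1,\dots,b_m$ in $S\setminus\hat{\mathcal X}$ with pairwise disjoint $\hat b_j$. This is possible because each choice excludes at most $5^d$ boxes. Then $A_S$ is a signed sum of $2^{|S|-m}$ operators $\Delta_1\cdots\Delta_m\tau_s(A)$. Here $\Delta_j$ is the difference between switching the terms of $b_j$ on and off, while each remaining box is kept on or off.

Fix one such operator. Attach to $b_j$ an auxiliary qubit with flip operator $\sigma_j$, and multiply each $h_x$ with $x\in b_j$ by the projector on its state $\ket1$. Call the resulting terms $\tilde h_x$, with $\tilde h_x=0$ in the boxes that are off. Let $a(0)=A$ and $a'(u)=i\sum_x[\tilde h_x(s-u),a(u)]$. Up to a sign, our operator is the matrix element of $\ad_{\sigma_1}\cdots\ad_{\sigma_m}a(s)$ between the auxiliary states $\ket{1\dots1}$ and $\ket{0\dots0}$.

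Call $\sigma_j$ a \emph{probe} of $b_j$ of level $n$ and weight $(2\ell)^d$. For $0\le n_j<n$, call a term $\tilde h_x$, taken at any time, a probe of $b_j$ of level $n_j$ and weight $J$ if $\dist(x,b_j)\le2R(n-1-n_j)$. Probes of $b_j$ act only on $\hat b_j$ and on the $j$th qubit. They therefore commute with $A$ and with the probes of the other boxes. A term that fails to commute with a probe of level $n_j\ge1$ is itself a probe of level $n_j-1$. There are at most $(2\ell)^d$ such terms for $\sigma_j$, and at most $(4R+1)^d$ for any other probe.

Put $\nu=2J(4R+1)^d$. For $I\subseteq\{1,\dots,m\}$ and probes $B_j$ of levels $n_j$ and weights $w_j$, we claim that
\begin{equation}\label{nested}
\Big\|\prod_{j\in I}\ad_{B_j}a(u)\Big\|\le\|A\|\prod_{j\in I}2w_j\frac{(\nu u)^{n_j}}{n_j!}.
\end{equation}
We use induction on $|I|+\sum_jn_j$, the case $I=\emptyset$ being clear. If some $n_j=0$, remove that commutator using $\|\ad_{B_j}\|\le2J$. Otherwise the operator $f(u)$ on the left satisfies $f(0)=0$ and
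\[
f'=i[H',f]+i\sum_{j\in I}\ \sum_{x:\,[\tilde h_x,B_j]\ne0}\ad_{B_j}\ad_{\tilde h_x}\prod_{j'\ne j}\ad_{B_{j'}}a ,
\]
where $H'$ collects the terms that commute with every $B_j$. The first term preserves the norm. By induction, the norm of the second is at most the derivative in $u$ of the right side of (\ref{nested}). Integration proves the claim.

For $n_0$ large we have $(2\ell)^d(\nu t)^n/n!\le(2\ell)^d(e\nu t/n)^n\le e^{-n/2}$. Thus $\|A_S\|\le2^{|S|}e^{-nm/2}\|A\|$. The lemma follows from $nm\ge n'(5^{-d}|S|-k)$ and $2\le e^{\beta n_0}$. \qed
\end{proof}

The decay rate in Lemma~\ref{lem:tail} is of order $T$ per box, and the growth rate in (\ref{crude}) is of order $T^{d+1}$. Their ratio fixes the width of the region
\[
\mathcal D(\rho)=\{\lambda+iy:\ |\lambda-\lambda_0|<\rho,\ |y|<c_0T^{-d}\},
\]
where $c_0\le r/16$ is a small constant.

\begin{theorem}\label{th:op}
For all $t\ge0$ and $z\in\mathcal D(r/8)$,
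\[
\|\tau_t^z(A)\|\le\|A\|\exp\big(C|X|\,T^{d+1}|\im z|\big).
\]
\end{theorem}

\begin{proof}
Let $z\in\mathcal D(r/4)$. Apply (\ref{two}) to $A_S$ on a disc of radius $r/4$, so that $\theta\le8c_0T^{-d}/r\le1/2$. Lemma~\ref{lem:tail} with $n'=n$, together with (\ref{crude}), gives
\[
\|A_S(z)\|\le e^{nk/2}e^{-\beta n|S|/2}e^{Cc_0T|S|}\|A\|\le e^{nk/2}e^{-\beta n|S|/4}\|A\|
\]
if $c_0$ is small enough. By (\ref{count}), $\|\tau^z_t(A)\|\le e^{CT|X|}\|A\|$ on $\mathcal D(r/4)$. At real couplings the norm equals $\|A\|$. A second application of (\ref{two}), on discs of radius $c_0T^{-d}$, concludes the proof. \qed
\end{proof}

\section{The analytic phase diagram after a quench}

\subsection{Time evolution}

We first make precise what the interior of a phase is. By (\ref{evol}), the evolved QGT depends on $\omega$ and $\eta$ as well as on $q$, so the definition involves all three.

\begin{definition}\label{def}
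A point $\lambda_0$ is \emph{regular} for a family $\psi(\lambda)$ if there are $r,K,p,\xi>0$ such that the following holds for all large $\Lambda$ and all $A,B$.
\begin{enumerate}
\item[(i)] For real $\lambda\in\mathbb B_r$,
\[
|\omega(A;B)|\le K(|X||Y|)^pe^{-\dist(X,Y)/\xi}\|A\|\|B\|,\qquad|\eta_\mu(A)|\le K|X|^p\|A\|.
\]
\item[(ii)] The functions $\omega(A)$, $\eta_\mu(A)$ and $q_{\mu\nu}/N$ extend holomorphically to $\mathbb B_r$. There the first two are bounded by $K^{|X|}\|A\|$ and the third by $K$.
\end{enumerate}
\end{definition}

Condition (i) holds for the unique, uniformly gapped ground states of a smooth family of local Hamiltonians. Its first half is exponential clustering~\cite{hk}. Its second half follows from clustering and from $\eta_\mu(A)=i\sum_x\omega(A;G_x)$, where the terms $G_x$ of the quasi-adiabatic generator have tails smaller than any power~\cite{bmns}.

Condition (ii) is the analyticity requirement. It is trivial if the state does not depend on $\lambda$, and immediate for tensor powers of an analytic one-site state. It also holds for a normal matrix product state $\Psi(z)$ on a ring with an analytic tensor. Indeed, the mixed transfer matrix has a simple dominant eigenvalue, so $Z=\langle\Psi(\bar z)|\Psi(w)\rangle$ has a logarithm of order $N$. Expanding $A$ in product operators shows that $\omega_{z,w}(A)=\langle\Psi(\bar z)|A|\Psi(w)\rangle/Z$ is at most $K^{|X|}\|A\|$. Finally $\omega=\omega_{z,w}$, $\eta=\partial_w\omega_{z,w}$ and $q=\partial_z\partial_w\log Z$ at $w=z$.

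\begin{theorem}\label{th:main}
For every analytic quench and every $t\ge0$, the manifolds $\mathcal M_0$ and $\mathcal M_t$ have the same regular points. Around a regular point, with $r$ a common radius for the quench and for $\mathcal M_0$,
\begin{equation}\label{main}
\frac{|q^t_{\mu\nu}(z)|}{N}\le C\,T^{d+2}\exp\big(C\,T^{d+1}|\im z|\big),\qquad z\in\mathcal D(r/8).
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda_0$ be regular for $\mathcal M_0$. We normalize $\|A\|=\|B\|=1$ and take $K\ge1$. In finite volume the right sides of (\ref{evol}) are holomorphic on $\mathbb B_r$, with $\bar\eta_{\mu,z}(A)=\overline{\eta_{\mu,\bar z}(A^\dagger)}$. We need bounds that are uniform in $\Lambda$. The operators $\partial_\mu h_x$ are uniformly bounded on $\mathbb B_{r/2}$ by Cauchy's estimate.

\emph{Condition (i).} In this step constants may depend on $t$. By (\ref{LR}), $\tau_s(A)$ is a sum over integers $\rho\ge0$ of operators of norm at most $C|X|e^{-\rho}$, supported within distance $\rho$ of $X$. Such a support has at most $|X|(2\rho+1)^d$ sites. Insert these sums in (i), with $1/\xi$ lowered to $\epsilon=\min(1/\xi,1/2)$. This gives
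\[
|\omega(\tau_sA;\tau_{s'}B)|\le C(|X||Y|)^{p+1}e^{-\epsilon\dist(X,Y)},\qquad|\eta_\mu(\tau_sA)|\le C|X|^{p+1}.
\]
Summing the first bound over the terms of $D_\mu$ yields $|\omega(\tau_tA;D_\mu)|\le C|X|^{p+2}$. By (\ref{evol}), (i) holds for $\mathcal M_t$.

\emph{Condition (ii).} Expand $\tau_s(A)$ and $\tau_{s'}(B)$ as in (\ref{mobius}), and consider
\[
f(z)=\omega_z\big(A_S(z);B_{S'}(z)\big),\qquad m=|S|+|S'|.
\]
For real $z$ we use (i) and Lemma~\ref{lem:tail}. The supports satisfy $\dist(X_S,Y_{S'})\ge\dist(X,Y)-5\ell m$. Choose now $\epsilon=\min(1/\xi,\beta/(40R))$, so that $5\ell\epsilon\le\beta n/4$. Moreover $(|X_S||Y_{S'}|)^p\le C(|X||Y|)^pe^{\beta nm/4}$, since $\ell^d|S|$ is bounded by a polynomial in $n|S|$. Therefore
\[
|f(\lambda)|\le a\,e^{-\beta nm/2}e^{-\epsilon\dist(X,Y)},\qquad a=e^{CT(|X|+|Y|)}.
\]
For complex $z$, (ii) and (\ref{crude}) give $|f(z)|\le a\,e^{CT^{d+1}m}$. As in Theorem~\ref{th:op}, for $c_0$ small enough (\ref{two}) gives
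\[
|f(z)|\le a\,e^{-\beta nm/8}e^{-\epsilon\dist(X,Y)/2}\qquad\text{on }\mathcal D(r/4).
\]
Summing with (\ref{count}) we obtain, on $\mathcal D(r/4)$,
\begin{equation}\label{cc}
|\omega_z(\tau^z_sA;\tau^z_{s'}B)|\le e^{CT(|X|+|Y|)}e^{-\epsilon\dist(X,Y)/2}.
\end{equation}
For $\phi=\omega,\eta_\mu,\bar\eta_\mu$, the function $\phi_z(A_S(z))$ obeys the same two bounds with $m=|S|$, $a=e^{CT|X|}$ and no distance factor. Hence
\begin{equation}\label{c1}
|\phi_z(\tau^z_sA)|\le e^{CT|X|}.
\end{equation}
At each $z$ these estimates hold for all operators, so we may apply them to $\partial_\mu h_x(s,z)$. Inserting them in (\ref{evol}) and summing over sites gives
\begin{equation}\label{coarse}
|\omega^t_z(A)|,\ |\eta^t_{\mu,z}(A)|\le e^{CT|X|},\qquad|q^t_{\mu\nu}(z)|\le Ne^{CT}\qquad\text{on }\mathcal D(r/4).
\end{equation}
Thus $\lambda_0$ is regular for $\mathcal M_t$. The converse follows by applying this to the analytic quench $-H^q(t-s,\lambda)$, which takes $\mathcal M_t$ to $\mathcal M_0$.

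\emph{The bound.} At real couplings we use the familiar light-cone argument (compare~\cite{chu,shi}). If $\dist(x,y)=\rho$, apply (\ref{LR}) with radius $\rho/3$ and then (i):
\[
|\omega(\tau_s\partial_\mu h_x;\tau_{s'}\partial_\mu h_y)|\le C\min\big\{1,\ e^{vt-\rho/3}+(1+\rho)^{2dp}e^{-\rho/(3\xi)}\big\}.
\]
The sum over $y$ is at most $CT^d$, so $\omega(D_\mu;D_\mu)\le CNt^2T^d$. Now $q^t_{\mu\nu}$ is the Gram matrix of the vectors $Q(\partial_\mu\psi_0-iD_\mu\psi_0)$, so $|q^t_{\mu\nu}|\le CNT^{d+2}$. Interpolating between this bound and (\ref{coarse}) on discs of radius $c_0T^{-d}$ gives (\ref{main}). \qed
\end{proof}

By Vitali's theorem, any pointwise thermodynamic limit of $q^t/N$ is real analytic at the regular points of $\mathcal M_0$. By Cauchy's estimate, its derivatives of order $j$ are at most $j!\,C^{j+1}T^{d+2+j(d+1)}$. In particular, if any fixed unique gapped ground state is quenched by an analytic family, the rescaled QGT is analytic at \emph{every} real coupling, including the critical points of $H^q$.

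\subsection{Zeros of the fidelity}

The QGT is the second-order coefficient of the logarithm of the fidelity. For product states we can control the whole series. The Loschmidt amplitude was shown in~\cite{wild} to have a convergent cluster expansion at short times. The next result allows any time, provided that the two evolutions are close.

\begin{theorem}\label{th:zero}
Let $\psi_0$ be a fixed product state and let $\lambda\in\mathbb B_{r/4}$ be real. Then $F(z)=\langle\psi_0|U_t(\lambda)^{-1}U_t(z)|\psi_0\rangle$ has no zeros in $|z-\lambda|\le cT^{-(d+1)}$.
\end{theorem}

\begin{proof}
The operator $U_s(\lambda)^{-1}U_s(z)$ is the propagator of $\sum_x\tau_s^\lambda(v_x)$, where $v_x=h_x(s,z)-h_x(s,\lambda)$ has norm at most $C|z-\lambda|$. Expand each term as in (\ref{mobius}), with $X$ the ball of radius $R$ around $x$. Then $(v_x)_S$ is supported in the connected set $\Gamma=\widehat{S\cup\mathcal X}$, and $|\Gamma|\le3^d(|S|+2^d)$.

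Collect the terms with the same $\Gamma$ in $V_\Gamma(s)$, and let $u_\Gamma=\int_0^t\|V_\Gamma(s)\|ds$. If $\Gamma$ contains a box $b$, then $x$ is within $|\Gamma|$ boxes of $b$. One factor $e^{-|\Gamma|}$ therefore controls the sum over $x$, and Lemma~\ref{lem:tail} with $n'=n_0$ and (\ref{count}) give
\[
\sum_{\Gamma\ni b}u_\Gamma e^{2|\Gamma|}\le C\,t\,\ell^d|z-\lambda|\le\tfrac12
\]
for small $c$. Consequently $y_\Gamma=(e^{u_\Gamma}-1)e^{|\Gamma|}$ satisfies $\sum_{\Gamma\ni b}y_\Gamma e^{|\Gamma|}\le1$.

Group the Dyson series according to the family $\mathcal F$ of distinct sets $\Gamma$ that occur. The expectation $w(\mathcal F)$ of each group obeys $|w(\mathcal F)|\le\prod_{\Gamma\in\mathcal F}(e^{u_\Gamma}-1)$. It factorizes over the components of $\mathcal F$ under overlap, because $\psi_0$ is a product. So $F$ is the partition function of a gas of disjoint connected families.

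Let $t_m$ be the maximum over $b$ of $\sum_{\mathcal F}\prod_{\Gamma\in\mathcal F}y_\Gamma$, the sum running over connected families that cover $b$ and have at most $m$ members. Removing a member that contains $b$ gives $t_{m+1}\le\max_b\sum_{\Gamma\ni b}y_\Gamma e^{|\Gamma|t_m}$, so $t_m\le1$ by induction. Hence the sum of $|w(\mathcal F)|e^{|\bigcup\mathcal F|}$ over the connected families covering any box is at most $1$. This is the Koteck\'y-Preiss condition~\cite{kp}, which implies $F\ne0$. \qed
\end{proof}

\subsection{Application to a quantum domino model}

We now show that the growth $t^{d+2}$ occurs for a sudden, translation-invariant quench. On a chain, the quantum domino~\cite{domino} turns one flipped spin into a domain of length $t$. Yin, Albert and Zhou~\cite{yaz} used it, with sparse seeds, to create correlations that fill the light cone. In higher dimension we need a time-independent rule that fills a volume $t^d$, and our model is no longer a free-particle problem.

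Each site carries qubits $(x,1),\dots,(x,d+1)$, the last being the \emph{seed}. We write $\nn$ for occupations and $\sigma$ for flips, and set $\nn_{x,0}=0$. For $j\le d$, the qubit $(x,j)$ has parents $(x-e_j,j)$ and $(x,j+1)$, and children $(x+e_j,j)$ and, if $j\ge2$, $(x,j-1)$. It can flip when a parent is occupied and its children are empty:
\begin{gather*}
H^q(\lambda)=\sum_x\sum_{j=1}^d\gamma_j\,\sigma_{x,j}\Pi_{x,j}+\lambda M,\qquad M=\sum_x\nn_{x,1},\\
\Pi_{x,j}=\big[1-(1-\nn_{x-e_j,j})(1-\nn_{x,j+1})\big](1-\nn_{x+e_j,j})(1-\nn_{x,j-1}).
\end{gather*}
In the initial state $\psi_0(\vartheta)$ each seed is in $\cos\vartheta\ket0+\sin\vartheta\ket1$ and all other qubits are empty. This is the gapped ground state of an on-site field, and every $(\vartheta,\lambda)$ is regular.

\begin{theorem}\label{th:domino}
For every $d\ge1$ there are $\gamma_1,\dots,\gamma_d,\varepsilon>0$ with the following property. For all large $t$ and all tori of side at least $Ct$, at $\lambda=0$ and $\sin^2\vartheta=\varepsilon t^{-d}$,
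\[
q^t_{\lambda\lambda}/N\ge c\,t^{d+2},
\]
and $F(z)$ has a zero in $|z|\le Ct^{-(d+1)}$.
\end{theorem}

We first study a single seed at the origin of $\mathbb Z^d$, at $\lambda=0$. The qubits that can become occupied are the $(x,j)$ with $x_i=0$ for $i<j$ and $x_i\ge0$ for $i\ge j$. Each has exactly one parent among these qubits and the seed. They thus form a tree $\mathcal T_d$ with root $(0,d)$. The root of $\mathcal T_j$ carries one copy of $\mathcal T_j$ and one of $\mathcal T_{j-1}$, with $\mathcal T_0$ empty. The reachable configurations are the finite subsets closed under taking parents. A vertex is \emph{available} if it is empty and its parent is occupied. Let $P_s$ denote probabilities at time $s$, starting from the empty tree.

\begin{lemma}\label{lem:drop}
The $\gamma_j$ can be chosen so that $\int_0^\infty P_s(u\text{ is available})\,ds\le C$ for every vertex $u$ of $\mathcal T_d$.
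\end{lemma}

The proof uses a resolvent recursion, as in studies of one-particle transport on trees~\cite{klein}. Here the branches also exchange energy.

\begin{proof}
Let $\mathcal H_j$ be the space spanned by the configurations of $\mathcal T_j$, with Hamiltonian $H_j$ and empty configuration $\Omega_j$. At most $2m+1$ moves are possible from a configuration of size $m$. Finite combinations of configurations are therefore analytic vectors, and form a core for $H_j$. We have
\[
\mathcal H_j=\mathbb C\Omega_j\oplus(\mathcal H_j\otimes\mathcal H_{j-1}),
\]
with $\mathcal H_0=\mathbb C$ and $H_0=0$. On the second summand the Hamiltonian acts as $H_j+H_{j-1}$, and $\Omega_j$ is coupled to $\Omega_j\otimes\Omega_{j-1}$ with amplitude $\gamma_j$.

Let $\mu_j$ be the spectral measure of $\Omega_j$. Its second moment is $\gamma_j^2$. For $\im\zeta>0$ put $g_j(\zeta)=\int\mu_j(d\epsilon)/(\zeta-\epsilon)$. Block inversion gives
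\begin{gather}
(\zeta-H_j)^{-1}\Omega_j=g_j(\zeta)\big[\Omega_j\oplus\gamma_j(\zeta-H_j-H_{j-1})^{-1}\Omega_j\otimes\Omega_{j-1}\big],\label{schur}\\
1/g_j=\zeta-\gamma_j^2\Sigma_j,\qquad\Sigma_j(\zeta)=\int g_{j-1}(\zeta-\epsilon)\,\mu_j(d\epsilon).\nonumber
\end{gather}

\emph{Choice of the couplings.} We arrange that each $g_j$ is bounded, and that $-\im g_j$ is bounded below near $0$. For $\gamma_1=1$, the measure $\mu_1$ is the semicircle law, both properties hold, and $|g_1|\le1$. Suppose that $|g_{j-1}|\le G$, and that $-\im g_{j-1}\ge a>0$ for $|\zeta|\le\rho$. Choose $\gamma_j\le\rho/4$ with $\gamma_j^2G\le\rho/32$. Then $|\Sigma_j|\le G$. Chebyshev's inequality for $\mu_j$ gives $-\im\Sigma_j\ge a/2$ for $|\zeta|\le\rho/2$. It follows that
\begin{equation}\label{gb}
-\im g_j\ge\tfrac12a\gamma_j^2|g_j|^2\quad(|\zeta|\le\rho/2),\qquad|g_j|\le2/|\zeta|\quad(|\zeta|\ge\rho/2).
\end{equation}
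So $g_j$ is bounded. Since $|g_j|\ge1/\rho$ for $|\zeta|\le\rho/2$, the lower bound holds too. In addition, $\int|g_j(E+i\kappa)|^2dE\le C$ for all $j\ge1$ and $\kappa>0$.

\emph{Recursion along a path.} Let $u_0,u_1,\dots$ be a path from the root. Let $\mathcal T_{j_i}$ be the subtree rooted at $u_i$, and for $i\ge1$ let $\mathcal T_{j_i'}$ be the other subtree of $u_{i-1}$. The configurations in which $u_0,\dots,u_{k-1}$ are occupied span $\mathcal H_{j_k}\otimes\bigotimes_{i=1}^k\mathcal H_{j'_i}$. Put $\mathcal E_i=H_{j_1'}+\dots+H_{j_i'}$ and $\mathcal E_0=0$. Iterating (\ref{schur}), the component of $(\zeta-H_d)^{-1}\Omega_d$ in this subspace is
\begin{equation}\label{comp}
(\zeta-H_{j_k}-\mathcal E_k)^{-1}\prod_{i<k}\gamma_{j_i}g_{j_i}(\zeta-\mathcal E_i)\ \Omega_{j_k}\otimes\Omega_{j_1'}\otimes\dots\otimes\Omega_{j_k'}.
\end{equation}
The operators $H_{j_i'}$ commute, and we may treat them as independent variables with laws $\mu_{j_i'}$. Fix $\kappa>0$, abbreviate $g_j(E+i\kappa)$ to $g_j(E)$, and define $\varphi_0=1$ and
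\[
\varphi_{k+1}(E)=\gamma_{j_k}^2\int\big(|g_{j_k}|^2\varphi_k\big)(E+\epsilon)\,\mu_{j'_{k+1}}(d\epsilon).
\]
We integrate the squared norm of (\ref{comp}) along $\zeta=E+i\kappa$ and shift $E$ by $\mathcal E_k$. We do this once after projecting on $\Omega_{j_k}$, and once without projecting. Plancherel's theorem gives, respectively,
\begin{gather}
w_k:=\int\varphi_k|g_{j_k}|^2dE=2\pi\int_0^\infty e^{-2\kappa s}P_s(u_k\text{ is available})\,ds,\label{wk}\\
\int\varphi_k\,(-\im g_{j_k})\,dE=2\pi\kappa\int_0^\infty e^{-2\kappa s}P_s(u_0,\dots,u_{k-1}\text{ occupied})\,ds\le\pi.\label{cons}
\end{gather}

Let $m_k=\sup\varphi_k$. Since $w_k\le Cm_k$, it suffices to bound $m_k$. If $j_k=j_{k+1}=1$, then $m_{k+1}\le m_k$. If $j_{k+1}<j_k$, then $m_{k+1}\le Cm_k$, and this happens at most $d-1$ times. If $j_k=j_{k+1}=j\ge2$, the convolution is with $\mu_{j-1}$, whose density is at most $G/\pi$. Split the integral $w_k$ at $|\zeta|=\rho/2$. The integral of $4/|\zeta|^2$ over the outer part is at most $32/\rho$, so (\ref{gb}) and (\ref{cons}) give
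\[
m_{k+1}\le\frac G\pi\gamma_j^2w_k\le\frac G\pi\Big(\frac{2\pi}a+\frac{32\gamma_j^2}\rho m_k\Big)\le\frac{2G}a+\frac{m_k}\pi .
\]
Thus $m_k$ and $w_k$ are bounded uniformly in the path and in $\kappa$. Let $\kappa\to0$ in (\ref{wk}). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:domino}]
A vertex is empty exactly when it or one of its ancestors is available. For $x$ in the positive orthant, Lemma~\ref{lem:drop} therefore gives
\begin{equation}\label{fill}
\int_0^t\langle\nn_{x,1}(s)\rangle\,ds\ge t-C(|x|_1+d).
\end{equation}
Summing over $|x|_1\le ct$, we see that one seed contributes at least $c_1t^{d+1}$ to $D=\int_0^t\tau_s(M)\,ds$, for some $c_1>0$.

We return to the torus. Let $\ket\alpha$ have seed configuration $\alpha$ and all other qubits empty. Put
\[
f_y(\alpha)=\int_0^t\langle\alpha|\tau_s(\nn_{y,1})|\alpha\rangle\,ds\in[0,t],\qquad f=\sum_yf_y .
\]
The seeds are conserved, and in $\psi_0$ they are independent with density $\pi_0=\varepsilon t^{-d}$. Hence $q^t_{\lambda\lambda}=\omega(D;D)\ge\operatorname{Var}f$. Let $\nabla_xf$ be the change in $f$ when the seed at $x$ is switched on. Bessel's inequality for the orthogonal variables $\alpha_x-\pi_0$ gives
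\begin{equation}\label{bessel}
\operatorname{Var}f\ge\pi_0(1-\pi_0)\sum_x(\mathbb E\,\nabla_xf)^2 .
\end{equation}

Take $\rho=\lceil(v+1)t\rceil$ and a torus of side larger than $4\rho+1$. By (\ref{LR}), the sites $y$ with $\dist(x,y)>\rho$ contribute $o(1)$ to $\nabla_xf$. Suppose that no other seed lies within $2\rho$ of $x$. Then (\ref{LR}) shows that each remaining $\nabla_xf_y$ equals its single-seed value on $\mathbb Z^d$, up to $O(te^{-t})$. Here we use that the empty state is stationary, and that the truncated Hamiltonians converge to $H_d$ on its core. By (\ref{fill}), $\nabla_xf\ge c_1t^{d+1}-o(1)$ in this case.

The opposite case has probability at most $C\varepsilon$, and always $|\nabla_xf|\le Ct^{d+1}$. For small $\varepsilon$ we conclude that $\mathbb E\,\nabla_xf\ge c_1t^{d+1}/2$. Then (\ref{bessel}) gives $q^t_{\lambda\lambda}\ge cNt^{d+2}$.

Finally, suppose that $F$ has no zeros in $|z|<\rho'$. In that disc $\log F$ is holomorphic, vanishes at $0$, and has real part at most $tN\rho'$. The Borel-Carath\'eodory inequality gives $|(\log F)''(0)|\le4tN/\rho'$. Since $\operatorname{Re}(\log F)''(0)=-q^t_{\lambda\lambda}$, we obtain $\rho'\le Ct^{-(d+1)}$. \qed
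\end{proof}

The points used above tend to the regular point $\vartheta=\lambda=0$. So the power $d+2$ in (\ref{main}) and the radius in Theorem~\ref{th:zero} are optimal, even for a single translation-invariant family of sudden quenches.

\subsection{Application to a driven model}

It remains to examine the two exponents that govern complex couplings. The constants in Theorem~\ref{th:main} depend on the quench only through $R,J,r$, so we may test them with protocols that depend on $t$ and $\Lambda$. We use a hierarchical tree, an idea that goes back to Bouch~\cite{bouch}. A protocol aimed at saturating volume tails is also discussed in~\cite{mylz}.

\begin{theorem}\label{th:driven}
There are nearest-neighbour quenches of a fixed product state, with $R=J=r=1$, $\lambda_0=0$ and arbitrarily large $t$, with the following properties.
\begin{enumerate}
\item[(a)] For $d\ge2$, the supremum of $|q^t_{22}(z)|$ over $|\operatorname{Re}z|<1/8$, $|\im z|\le Ct^{-d}$ grows exponentially with $N$ at fixed $t$.
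\item[(b)] For $d\ge1$, inequality (\ref{main}) fails if $d+1$ is replaced by a smaller exponent.
\end{enumerate}
The same quenches show that both exponents are optimal in Theorem~\ref{th:op}, in the same dimensions.
\end{theorem}

\begin{proof}
Take qubits on $\{0,\dots,L-1\}^d$, where $l\le L$ are large powers of two. We build a circuit $W$ that fixes the empty state $\ket{\mathbf0}$ and can spread one particle at the origin to the full state $\ket{\mathbf1}$.

The circuit has a stage for each $\Delta=L/2,L/4,\dots,1$ and, for each $\Delta$, for $j=1,\dots,d$. The \emph{markers} of a stage are the sites whose first $j-1$ coordinates are multiples of $\Delta$ and whose other coordinates are multiples of $2\Delta$. There are at most $N\Delta^{-d}$ of them. From all markers $x$ in parallel, we act successively on the $\Delta$ bonds from $x$ to $x+\Delta e_j$. On the first bond we rotate $\ket{10}$ towards $\ket{11}$, and on the others we rotate $\ket{10}$ towards $\ket{01}$. Each gate is the identity on the other two basis states. Its angle, which is also its duration, is $\alpha_\Delta=\frac\pi2\min(1,l^2/\Delta^2)$. The total duration is $d\sum_\Delta\Delta\alpha_\Delta\le5dl$.

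Only $N-1$ gates can change the number of particles. To go from $\sigma_0\ket{\mathbf0}$ to $\ket{\mathbf1}$, each of them must create one. This forces the occupied sites at the start of every stage to be exactly its markers. A single history therefore contributes, and in it every gate gives a factor $\sin\alpha_\Delta\ge\min(1,l^2/\Delta^2)$. For $d\ge2$,
\[
\langle\mathbf1|W\sigma_0|\mathbf0\rangle\ge\exp\Big(-d\sum_{i\ge1}N(2^il)^{1-d}\,i\log4\Big)\ge e^{-CNl^{1-d}}.
\]
For $L=l$ the amplitude equals $1$ in every dimension.

The quench starts from $\ket{\mathbf0}$ and has four steps.
\begin{enumerate}
\item Prepare the product $\Phi$ of the states $(\ket{0\dots0}+\ket{1\dots1})/\sqrt2$ on cubes of side $l$. To do so, rotate a corner qubit of each cube and apply the circuit for $L=l$.
\item Apply the Hamiltonian $\lambda^1M$, with $M=\sum_x\nn_x$, for a time $l$.
\item Apply $W^{-1}$.
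\item Apply the Hamiltonian $\lambda^2\sigma_0$ for a unit time.
\end{enumerate}
The total time satisfies $l\le t\le Cl$. By (\ref{evol}), $q^t_{22}=1-f(\lambda^1)^2$, where
\[
f(z)=\langle\mathbf0|\tau_t^z(\sigma_0)|\mathbf0\rangle=\langle\Phi|e^{izlM}W\sigma_0W^{-1}e^{-izlM}|\Phi\rangle .
\]
This is a trigonometric polynomial, and its coefficient of $e^{izlN}$ is $2^{-N/l^d}\langle\mathbf1|W\sigma_0|\mathbf0\rangle$. The maximum over a period is at least the modulus of any Fourier coefficient. For $d\ge2$ this gives
\[
\max_{0\le\lambda\le2\pi/l}|f(\lambda-iy)|\ge\exp\big(N(ly-Cl^{1-d})\big),
\]
and taking $y=2Cl^{-d}$ proves (a). For $L=l$ the maximum is at least $\frac12\exp(yl^{d+1})$. At $y=c_0T^{-d}/2$ this is at least $\frac12e^{cl}$, while $N=l^d$, which proves (b). The last assertion follows from $|f(z)|\le\|\tau_t^z(\sigma_0)\|$. \qed
\end{proof}

\section{Conclusions and Outlook}

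The robustness of the phase diagram proposed in~\cite{rvh,source} holds at the level of analyticity. A local quench of finite duration preserves the set of regular points exactly, in any dimension. What changes is the size of the complex neighbourhood in which the geometry is controlled. It shrinks as a power of the time, and we have determined the optimal powers.

Three questions remain. First, Theorem~\ref{th:main} transports regularity, but we have not shown that a spectral gap alone implies condition (ii). Second, the optimality of the width $t^{-d}$ and of the exponential factor in (\ref{main}) was proved with driven quenches, and sudden ones might obey better bounds. Third, the seed density in Theorem~\ref{th:domino} decreases with $t$. That example excludes a law $q^t\le CNt^2$ that is uniform in the parameters, but it does not determine the fastest growth at one fixed point of the manifold. Settling this would clarify how the thermodynamic limit relates to the finite-size equilibration studied in~\cite{rvh,source}.

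\end{document}
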